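\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{tmain}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Secant lines to Segre--Veronese varieties]{Secant Lines to Segre--Veronese Varieties:\\ A Short Proof of Raicu's Theorem}
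\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Raicu showed that the $3\times 3$ minors of flattenings generate the ideal of the secant line variety of every Segre--Veronese variety in characteristic zero, and he computed the multiplicities of the irreducible representations in its coordinate ring. We give a short proof of both statements by induction on the degree. It uses bracket polynomials, and its only inputs are highest weight theory and Cauchy's formula.
\end{abstract}

\maketitle

\section{Introduction}

A tensor can be flattened to a matrix by dividing its factors into two groups. If the tensor is a limit of sums of two pure tensors, all these matrices have rank at most two. Their $3\times3$ minors therefore vanish on the variety of secant lines to the Segre variety. Work on Bayesian networks \cite{GSS} and on phylogenetics \cite{PS} suggested that no other equations are needed.

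\begin{conjecture}[Garcia--Stillman--Sturmfels]\label{conj:gss}
For every Segre variety, the $3\times3$ minors of flattenings generate the ideal of the variety of secant lines.
\end{conjecture}

Landsberg and Manivel \cite{LM} proved this set--theoretically, and ideal--theoretically for three factors. Four and five factors were treated in \cite{LW} and \cite{AR}. Raicu \cite{Rai} proved the conjecture, extended it to Segre--Veronese varieties, and determined the coordinate ring as a representation. His method was later applied to tangential varieties \cite{OR}, and his theorem has recently been applied to trace identities \cite{AIMP}.

Parts of the theorem have other proofs. Micha{\l}ek, Oeding and Zwiernik \cite{MOZ} obtain the scheme--theoretic statement for Segre varieties by using cumulants. Conca, De Negri and Stojanac \cite{CDS} treat $\PP^1\times\PP^{a}\times\PP^{b}$ in every characteristic. Generation by cubics is also known for sufficiently positive embeddings of smooth varieties; see \cite{CP}. We know of no proof of the full theorem other than the one in \cite{Rai}.

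To state it, let $V_1,\dots,V_n$ be vector spaces of finite dimension at least two over a field $K$ of characteristic zero, and let $d=(d_1,\dots,d_n)$ be a vector of positive integers. Let $X$ be $\PP V_1^*\times\dots\times\PP V_n^*$ embedded by $\mathcal O(d)$, and let $\sigma_2(X)$ be its secant line variety. For a tuple of partitions $\lambda=(\lambda^1,\dots,\lambda^n)$ we write $S_\lambda V=S_{\lambda^1}V_1\otimes\dots\otimes S_{\lambda^n}V_n$, where $S_{\lambda^i}$ is a Schur functor.

\begin{tmain}[Raicu]
The $3\times3$ minors of flattenings generate the ideal of $\sigma_2(X)$. For every $r\ge0$,
\[
K[\sigma_2(X)]_r=\bigoplus_{\lambda^i\vdash rd_i}(S_\lambda V)^{m_\lambda},
\]
where $m_\lambda=0$ unless every $\lambda^i$ has at most two parts. In that case put $e=\sum_i\lambda^i_2$ and $f=\max_i\lceil\lambda^i_2/d_i\rceil$, and let $\epsilon\in\{0,1\}$ be the parity of $e$. Then $m_\lambda$ is the number of integers $b\geq f$ with $2b+\epsilon\le\min(r,e)$.
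\end{tmain}

We keep several of Raicu's ideas. Highest weight vectors are encoded by colored graphs with $r$ vertices and $e$ edges, and the goal is to show that, modulo the minors, only bipartite graphs survive and only the sizes of their two sides matter. The simplification comes from four changes.

\begin{enumerate}
\item The hardest step in \cite{Rai} is an algorithm that transforms one bipartite graph into another by local moves. We replace it by induction on the degree. The theorem in degree $r-1$ allows us to exchange everything away from one vertex in a single step (Lemma~\ref{lem:induction}). It then remains only to adjust the number of edges of each color at that vertex.
\item A form whose weight satisfies $e<r$ is divisible by a variable, so it comes from degree $r-1$. For binary forms this observation is classical. It removes the analysis of trees and isolated vertices, and it leaves us with at least one edge more than a spanning tree needs. The adjustment in (1) uses this spare edge.
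\item Our graphs are products of brackets in a polynomial ring, as in the classical symbolic method \cite{GY}. The generic equations, Young symmetrizers, and polarization and specialization maps of \cite[Section 3]{Rai} are not needed.
\item An odd cycle of length at least five with more than one color is shortened by a single Pl\"ucker relation. A cycle with one color is handled by a reflection.
\end{enumerate}
No result of \cite{Rai} is assumed.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:symbolic} translates the equations into symbols and graphs. The theorem is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We write $[r]=\{1,\dots,r\}$ and $\NN=\{0,1,2,\dots\}$. Vectors in $\NN^n$ are compared coordinatewise, $|\alpha|$ is the sum of the coordinates of $\alpha$, and $\one_i$ is the $i$-th unit vector.

\subsection{Segre--Veronese varieties and their secant lines}

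The elements of $R=\Sym(V_1\oplus\dots\oplus V_n)$ are polynomial functions of a \defi{point} $p\in V_1^*\times\dots\times V_n^*$. This ring is graded by $\NN^n$, with $R_c=\bigotimes_i\Sym^{c_i}V_i$. Put
\[
W=R_d,\qquad S=\Sym W,
\]
and write $z(g)\in S_1$ for the linear form given by $g\in W$. Evaluation at $p$ is an element $\hat p\in W^*$, and these elements parametrize the cone over $X\subset\PP W^*$. The ideal $I\subset S$ of $\sigma_2(X)$ consists of the polynomials that vanish at $s\hat p+t\hat q$ for all points $p,q$ and all scalars $s,t$. It is the kernel of a map to a polynomial ring, so it is prime.

\subsection{Representation theory}\label{sec:rep}

Fix an ordered basis of each $V_i$, and call its first two elements $x_i$ and $y_i$. Let $U\subset GL(V)=\prod_iGL(V_i)$ be the subgroup of upper unitriangular matrices. A \defi{highest weight vector} is a $U$-invariant weight vector.

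We use the following standard facts \cite{FH}. Polynomial representations of $GL(V)$ are completely reducible. The weights of their highest weight vectors are tuples of partitions, and the multiplicity of $S_\lambda V$ is the dimension of the space of highest weight vectors of weight $\lambda$. In particular, highest weight vectors lift along surjections, and a subrepresentation is determined by those it contains. Finally, \defi{Cauchy's formula} states that
\[
\Sym(V_i\otimes K^r)=\bigoplus_\mu S_\mu V_i\otimes S_\mu K^r
\]
as a representation of $GL(V_i)\times GL_r$, where $\mu$ runs over all partitions.

\subsection{Flattenings}

For $0\le c\le d$, the \defi{$(c,d-c)$-flattening} is the matrix of linear forms given by the multiplication $R_c\otimes R_{d-c}\to W$. The ideal $F\subset S$ of $3\times3$ minors of flattenings is thus generated by the determinants
\[
\det\big(z(g_kh_l)\big)_{1\le k,l\le3},\qquad g_k\in R_c,\quad h_l\in R_{d-c},\quad 0\le c\le d.
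\]
At $s\hat p+t\hat q$ this matrix has entries $s\,g_k(p)h_l(p)+t\,g_k(q)h_l(q)$, so its rank is at most two. Hence $F\subset I$. Both ideals are stable under $GL(V)$.

\section{Equations of the secant line variety in symbolic form}\label{sec:symbolic}

\subsection{Symbols}

Fix $r\geq 1$ and call the elements of $[r]$ \defi{vertices}. The polynomial ring $P=R^{\otimes r}$ consists of functions of $r$ points, one at each vertex. We write $g(v)$ for the copy of $g\in R$ at the vertex $v$. The polynomials of degree $d$ at every vertex form the subspace $W^{\otimes r}$, whose elements we call \defi{symbols}. There is a $GL(V)$-equivariant linear surjection
\[
W^{\otimes r}\longrightarrow S_r,\qquad \phi=g_1(1)\cdots g_r(r)\longmapsto\ol\phi=z(g_1)\cdots z(g_r),
\]
and renumbering the vertices does not change $\ol\phi$.

For a partition $[r]=A\sqcup B$, with empty parts allowed, let $\phi_{A,B}(p,q)$ be the value of $\phi$ when $p$ is placed at the vertices of $A$ and $q$ at those of $B$. Expanding $\prod_v(s\,g_v(p)+t\,g_v(q))$ shows that every symbol satisfies
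\begin{equation}\label{eq:eval}
\ol\phi(s\hat p+t\hat q)=\sum_{A\sqcup B=[r]}s^{|A|}t^{|B|}\phi_{A,B}(p,q).
\end{equation}

We have two ways of showing that $\ol\phi\in F$. The first uses induction on the degree.

\begin{lemma}\label{lem:induction}
Assume that $I_{r-1}=F_{r-1}$. If a symbol $\phi$ vanishes whenever the points at the vertices $1,\dots,r-1$ take at most two distinct values, then $\ol\phi\in F$.
\end{lemma}

\begin{proof}
Write $\phi=\sum_k\phi_k\cdot g_k(r)$, where the $g_k$ form a basis of $W$ and $\phi_k\in W^{\otimes(r-1)}$. The point at the vertex $r$ is arbitrary, so each $\phi_k$ vanishes whenever its arguments take at most two values. By \eqref{eq:eval}, $\ol{\phi_k}\in I_{r-1}=F_{r-1}$. Hence $\ol\phi=\sum_k\ol{\phi_k}\,z(g_k)\in F$.
\end{proof}

The second uses the minors directly. Call an element of $P$ an \defi{alternant} if it involves only three vertices, is homogeneous of the same degree $c\in\NN^n$ at each of them, and changes sign when two of them are exchanged. Let $J\subset P$ be the ideal generated by the alternants. It is stable under permutations of the vertices.

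\begin{lemma}\label{lem:J}
If a symbol $\phi$ lies in $J$, then $\ol\phi\in F$.
\end{lemma}

\begin{proof}
An alternant is a linear combination of determinants $\det(g_k(v_l))_{1\le k,l\le3}$ with $g_k\in R_c$. By homogeneity, $\phi$ is a sum of terms $\det(g_k(v_l))\prod_vh_v(v)$, where $h_v\in R_{d-c}$ for $v=v_1,v_2,v_3$ and $h_v\in W$ for the other vertices. The image of such a term in $S_r$ is a multiple of $\det(z(g_kh_{v_l}))$.
\end{proof}

\subsection{Graphs}

The \defi{bracket of color $i$} of two vertices is
\[
[uv]_i=x_i(u)y_i(v)-y_i(u)x_i(v).
\]

\begin{definition}
Let $\alpha\in\NN^n$. An \defi{$\alpha$-graph} is a directed multigraph on $[r]$, without loops, that has $\alpha_i$ edges of color $i$, at most $d_i$ of which meet any one vertex. We think of each vertex as having $d_i$ \defi{slots} of color $i$. Each end of an edge occupies a slot of the edge's color, and the remaining slots are \defi{free}. We identify the graph with the symbol that has a factor $[uv]_i$ for each $i$-edge $u\to v$ and a factor $x_i(v)$ for each free $i$-slot at $v$.
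\end{definition}

Reversing an edge changes the sign of a graph. Paths, cycles and connectedness refer to the underlying undirected multigraph, in which two parallel edges form a cycle.

Let $H(r,\alpha)\subset S_r$ be the space of highest weight vectors of weight $\lambda$, where $\lambda^i=(rd_i-\alpha_i,\alpha_i)$. Unless $2\alpha\le rd$, this space is zero and there are no $\alpha$-graphs.

\begin{lemma}\label{lem:hwt}
\leavevmode
\begin{enumerate}
\item If some $\lambda^i$ has at least three parts, every highest weight vector of weight $\lambda$ in $S_r$ lies in $F$.
\item The space $H(r,\alpha)$ is spanned by the images $\ol G$ of the $\alpha$-graphs $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall the classical description of the highest weight vectors in $\Sym(V_i\otimes K^r)$. A \defi{leading minor} of size $k$ is the determinant formed by the first $k$ basis elements of $V_i$ at $k$ vertices. It is $U$-invariant. Consider the products of leading minors whose sizes are the column lengths of $\lambda^i$. They have weight $\lambda^i$ and span a $GL_r$-stable space, which is nonzero if $S_{\lambda^i}V_i\otimes S_{\lambda^i}K^r$ is. By Cauchy's formula and the irreducibility of $S_{\lambda^i}K^r$, they span all highest weight vectors of weight $\lambda^i$.

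Now $P=\bigotimes_i\Sym(V_i\otimes K^r)$, and leading minors are homogeneous at each vertex. So the highest weight vectors of weight $\lambda$ in $W^{\otimes r}$ are spanned by the products of leading minors, one for each column of each $\lambda^i$, that have degree $d$ at every vertex. Their images span the highest weight vectors of weight $\lambda$ in $S_r$. In case (2) these products are the $\alpha$-graphs. In case (1) each product contains a minor of size at least three, which lies in $J$ by Laplace expansion, and Lemma~\ref{lem:J} applies.
\end{proof}

We will use the Pl\"ucker relation in the form
\begin{equation}\label{eq:plucker}
[uv]_i\,\ell(w)=[wv]_i\,\ell(u)+[uw]_i\,\ell(v),
\end{equation}
where $\ell(\cdot)$ is $x_i(\cdot)$, $y_i(\cdot)$ or $[\,\cdot\,w']_i$ for a fixed vertex $w'$. Given an $i$-edge $u\to v$ of a graph $G$ and an $i$-slot at a third vertex $w$, it yields an \defi{exchange}
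\[
G=G_1+G_2.
\]
In $G_1$ the edge has become $w\to v$, and in $G_2$ it has become $u\to w$. If the slot held an end of another edge, that end has moved to $u$ in $G_1$ and to $v$ in $G_2$. All other edges are unchanged. A term in which a loop appears is zero and is discarded.

\section{The secant line variety of a Segre--Veronese variety}\label{sec:main}

\subsection{Main result and consequences}

\begin{theorem}[Raicu]\label{thm:main}
The $3\times3$ minors of flattenings generate the ideal of $\sigma_2(X)$. For every $r\ge0$,
\[
K[\sigma_2(X)]_r=\bigoplus_{\lambda^i\vdash rd_i}(S_\lambda V)^{m_\lambda},
\]
where $m_\lambda=0$ unless every $\lambda^i$ has at most two parts. In that case put $e=\sum_i\lambda^i_2$ and $f=\max_i\lceil\lambda^i_2/d_i\rceil$, and let $\epsilon\in\{0,1\}$ be the parity of $e$. Then
\begin{equation}\label{eq:mult}
m_\lambda=\#\{\,b\in\mathbb Z:\ b\ge f,\ \ 2b+\epsilon\le\min(r,e)\,\}.
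\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{eq:mult} combines the cases listed in \cite[Theorem 4.1]{Rai}. It gives $0$ if $e<2f$, and $\lfloor e/2\rfloor-f+1$ if $2f\le e<r-1$. If $e\ge r-1$, then by parity the upper bound on $b$ is just $2b+\epsilon\le r$. Since $f\le\lceil r/2\rceil$, the count is then $\lfloor r/2\rfloor-f$ when $e$ is odd and $r$ is even, and $\lfloor r/2\rfloor-f+1$ otherwise.
\end{remark}

Taking $d=(1,\dots,1)$ gives the following.

\begin{corollary}
Conjecture~\ref{conj:gss} holds in characteristic zero.
\end{corollary}

\subsection{Proof of the main result}

For $\alpha\in\NN^n$ put $e=|\alpha|$ and $f=\max_i\lceil\alpha_i/d_i\rceil$, and let $m(r,\alpha)$ be the dimension of the image of $H(r,\alpha)$ in $S/I$. We prove by induction on $r$ that, for every $\alpha$,
\begin{equation}\label{eq:goal}
H(r,\alpha)\cap I\subset F,\quad\text{and $m(r,\alpha)$ is the right side of \eqref{eq:mult}.}
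\end{equation}
By Section~\ref{sec:rep} and Lemma~\ref{lem:hwt}(1), this implies the theorem in degree $r$, and in particular $I_r=F_r$. The case $r=0$ is clear. From now on let $r\ge1$ and assume \eqref{eq:goal} in degree $r-1$.

The steps are as follows. Steps 1--4 are numbered to match their counterparts in \cite{Rai}.

\smallskip
\defi{Step 0:} The case $e<r$ reduces to degree $r-1$.

\defi{Step 1:} Graphs with an odd cycle vanish modulo $F$.

\defi{Step 2:} Connected graphs span $H(r,\alpha)$.

\defi{Step 3:} Modulo $F$ and up to sign, a connected bipartite graph depends only on the sizes of its sides.

\defi{Step 4:} The remaining graphs are linearly independent on one secant line.

\subsubsection{Step 0}

Suppose that $e<r$, and let $z_0=z(x_1^{d_1}\cdots x_n^{d_n})$. The variables of $S$ are the $z(g)$ with $g\in W$ a monomial, and all of them except $z_0$ involve a basis element other than $x_1,\dots,x_n$. A monomial occurring in an element of $H(r,\alpha)$ has $r$ factors, but its total degree in these other basis elements is only $e$. It is therefore divisible by $z_0$. Since $z_0$ is $U$-invariant and $S$ is a domain,
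\[
H(r,\alpha)=z_0\,H(r-1,\alpha).
\]
The prime ideal $I$ does not contain $z_0$. Hence $H(r,\alpha)\cap I=z_0\,(H(r-1,\alpha)\cap I)\subset F$, and $m(r,\alpha)=m(r-1,\alpha)$. As $\min(r,e)=\min(r-1,e)$, this proves \eqref{eq:goal} when $e<r$.

\subsubsection{Step 1}

The next statement is Raicu's, and the congruence $\xi_1\eta_2\equiv\xi_2\eta_1$ in its proof is the bracket form of one of his relations between tableaux.

\begin{proposition}\label{prop:odd}
A graph $G$ with a cycle of odd length lies in $J$. Hence $\ol G\in F$.
\end{proposition}

\begin{proof}
We use induction on the length of the cycle.

\emph{Triangles.} Say $G$ is divisible by $[23]_i[31]_j[12]_l$. If $i=j=l$, this product is an alternant. Otherwise $\one_i+\one_j+\one_l\le d$, because two edges of the same color meet at a vertex. So the vertices $1,2,3$ have slots of colors $i,j,l$ respectively that the triangle does not use. It follows that $G$ is a sum of multiples of products $\xi_1\eta_2\zeta_3$, where
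\[
\xi_1=g(1)[23]_i,\qquad \xi_2=g(2)[31]_i,\qquad \xi_3=g(3)[12]_i
\]
for some $g\in\{x_i,y_i\}$, and $\eta$ and $\zeta$ are triples of the same kind for the colors $j$ and $l$.

Each triple sums to zero by \eqref{eq:plucker}, and a permutation $\sigma$ of $\{1,2,3\}$ sends $\xi_v$ to $\sgn(\sigma)\xi_{\sigma(v)}$. Thus
\[
\xi_1\eta_2-\xi_2\eta_1=\xi_2\eta_3-\xi_3\eta_2=\xi_3\eta_1-\xi_1\eta_3
\]
is an alternant, and likewise for the other two pairs of triples. The six products $\xi_{\sigma(1)}\eta_{\sigma(2)}\zeta_{\sigma(3)}$ are therefore congruent modulo $J$. Their sum is an alternant, so $6\,\xi_1\eta_2\zeta_3\in J$.

Now let $C$ be a cycle of $G$ with vertices $v_0,\dots,v_{2k}$, where $k\ge2$ and indices are read modulo $2k+1$.

\emph{Cycles with one color.} We drop the color from the notation and show that $C=\prod_a[v_av_{a+1}]$ lies in $J$. Exchanging $v_1$ and $v_3$ fixes $[v_1v_2][v_2v_3]$, and
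\[
[v_0v_1][v_3v_4]-[v_0v_3][v_1v_4]=[v_3v_1][v_0v_4].
\]
So this transposition changes $C$ by a multiple of a triangle. The class of $C$ in $P/J$ is thus fixed by every transposition $(v_a\,v_{a+2})$. Since the length is odd, these transpositions generate all permutations of the vertices of $C$. The reflection $v_a\mapsto v_{-a}$ sends $C$ to $-C$, so $2C\in J$.

\emph{Cycles with several colors.} We claim that $C$ can be numbered so that, if $i$ is the color of $v_0v_1$, one of $v_3,v_5,\dots,v_{2k-1}$ has an $i$-slot not used by $C$.

If $C$ has exactly two colors, then two consecutive edges share a color $i$, so $d_i\ge2$. Going around $C$ in steps of two visits every edge. We can therefore arrange that $v_0v_1$ has color $i$ and $v_2v_3$ does not, and then $v_3$ has the required slot.

If $C$ has at least three colors, let $v_0v_1$ have the rarest color $i$. It occurs at most $(2k+1)/3<k$ times, so $C$ has at most $k-2$ other $i$-edges. Each of these meets at most one of the $k-1$ listed vertices, and $v_0v_1$ meets none. This proves the claim.

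Apply an exchange to the edge $v_0v_1$ and this slot, which is at $v_a$, say. One term contains the cycle $v_1,\dots,v_a$ of length $a$. The other contains the cycle $v_a,\dots,v_{2k},v_0$ of length $2k+2-a$. Both lengths are odd and less than $2k+1$, so both terms lie in $J$.
\end{proof}

\subsubsection{Step 2}

Fix points $p_0,q_0$ with $x_i(p_0)=x_i(q_0)=y_i(q_0)=1$ and $y_i(p_0)=0$ for all $i$. For a graph $G$ and a partition $[r]=A\sqcup B$,
\begin{equation}\label{eq:value}
G_{A,B}(p_0,q_0)=
\begin{cases}
0&\text{if some edge lies within $A$ or within $B$,}\\
(-1)^{\#\{\text{edges from $B$ to $A$}\}}&\text{otherwise.}
\end{cases}
\end{equation}
The following lemma holds for any number $r\geq1$ of vertices. The argument for its first part is the one in \cite{Rai}.

\begin{lemma}\label{lem:connected}
Suppose that $|\alpha|\ge r-1$.
\begin{enumerate}
\item Every $\alpha$-graph is a sum of connected $\alpha$-graphs.
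\item If $[r]=A\sqcup B$ and $\alpha\le\min(|A|,|B|)\,d$, there is a connected $\alpha$-graph all of whose edges go from $A$ to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A disconnected graph with at least $r-1$ edges has an edge $u\to v$ that lies on a cycle. Apply an exchange to this edge and a slot of its color at a vertex $w$ of another component. The component of $u$ and $v$ stays connected without the edge. In both terms it is joined to $w$, and also to $w'$ if the slot held an edge $ww'$. So both terms have fewer components, and we repeat.

(2) For each $i$, join $\alpha_i$ slots of color $i$ in $A$ to $\alpha_i$ such slots in $B$. The resulting graph has a nonzero value in \eqref{eq:value}. By (1), so does some connected $\alpha$-graph. All its edges join $A$ and $B$, and we direct them from $A$ to $B$.
\end{proof}

\subsubsection{Step 3}

From now on $e\ge r$. An $\alpha$-graph has \defi{type $b$} if it is connected and there is a partition $[r]=A\sqcup B$ with $|A|\ge|B|=b$ such that every edge goes from $A$ to $B$. Counting the slots in $B$ gives $\alpha\le bd$ for such a graph. Together with Lemma~\ref{lem:connected}(2), this shows that type $b$ occurs exactly when $f\le b\le r/2$.

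\begin{proposition}\label{prop:type}
If two $\alpha$-graphs $G$ and $G'$ have the same type $b$, then $\ol G\equiv\ol{G'}$ modulo $F$.
\end{proposition}

\begin{proof}
A spanning tree of $G$ has $r-1<2|A|$ edges, each with exactly one end in $A$. So it has a leaf in $A$, and deleting that vertex leaves $G$ connected. The same holds for $G'$. After renumbering the vertices of each graph, we may assume that both have the same sides $A,B$, that $r\in A$, and that $G-r$ and $G'-r$ are connected. Put $A^-=A\setminus\{r\}$. Let $\gamma,\gamma'\in\NN^n\setminus\{0\}$ count the edges of each color at the vertex $r$ in $G$ and $G'$.

\emph{Case 1: $\gamma=\gamma'$.} Place $p$ or $q$ at each of the vertices $1,\dots,r-1$, and any point at $r$. Since $G-r$ and $G'-r$ are connected, both $G$ and $G'$ vanish unless all of $A^-$ receives one of $p,q$ and all of $B$ receives the other. In that case $G$ and $G'$ have the same value. Indeed, each has $\alpha_i-\gamma_i$ edges of color $i$ from $A^-$ to $B$ and $\gamma_i$ from $r$ to $B$, and these numbers also determine the number of free $i$-slots in each of $A^-$, $B$ and $\{r\}$. So Lemma~\ref{lem:induction} applies to $G-G'$.

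\emph{Case 2: the supports of $\gamma$ and $\gamma'$ meet.} This means that the coordinatewise minimum $\delta$ of $\gamma$ and $\gamma'$ is nonzero. Suppose that $\gamma_j>\gamma'_j$ for some $j$. Then fewer $j$-edges meet $A^-$ in $G$ than in $G'$, so $G$ has a free $j$-slot at some $w\in A^-$. Apply an exchange $G=G_1+G_2$ to a $j$-edge $r\to v$ and this slot. Both terms contain the connected graph $G-r$. Both also retain an edge from $r$ to $B$, since $\gamma-\one_j\ge\delta$.

In $G_2$ the vertex $r$ is joined to both sides of $G-r$, so there is an odd cycle and $\ol{G_2}\in F$. We may thus replace $G$ by $G_1$, which has the same properties with $\gamma-\one_j$ in place of $\gamma$. Repeating this for both graphs, we reach $\gamma=\gamma'=\delta$, which is Case 1.

\emph{Case 3: the supports are disjoint.} For each color, one of the two graphs has all its edges of that color starting in $A^-$. Hence $\alpha\le|A^-|\,d$. Choose $i$ in the support of $\gamma$ and $j$ in the support of $\gamma'$, and put $\beta=\alpha-\one_i-\one_j\in\NN^n$. Since $|\beta|=e-2\ge r-2$, Lemma~\ref{lem:connected}(2) gives a connected $\beta$-graph on $[r-1]$ with all edges going from $A^-$ to $B$. As $\alpha\le bd$, it has a free $i$-slot and a free $j$-slot in $B$. Join $r$ to these two slots to obtain an $\alpha$-graph $G''$ of type $b$. Case 2 applies to the pair $G,G''$ and to the pair $G'',G'$.
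\end{proof}

\subsubsection{Step 4}

Choose a graph $G_b$ of each type $b$, where $f\le b\le r/2$. A connected graph without odd cycles is bipartite, so up to sign it has a type. By Lemma~\ref{lem:hwt}(2) and Steps 1--3, the $\ol{G_b}$ span $H(r,\alpha)$ modulo $F$.

If $2b=r$, reversing all the edges of $G_b$ gives another graph of type $b$, so Proposition~\ref{prop:type} gives $\ol{G_b}\equiv(-1)^e\,\ol{G_b}$. When $e$ is odd this element lies in $F$, and we omit it. Thus $H(r,\alpha)$ is spanned modulo $F$ by the $\ol{G_b}$ with
\[
b\ge f,\qquad 2b+\epsilon\le r=\min(r,e).
\]
A connected bipartite graph has only one bipartition, up to the order of its sides. So \eqref{eq:eval} and \eqref{eq:value} give
\[
\ol{G_b}(s\hat p_0+t\hat q_0)=s^{r-b}t^b+(-1)^es^bt^{r-b}.
\]
For $b$ in the above range, these polynomials are nonzero and no two of them share a monomial. The same elements $\ol{G_b}$ therefore span $H(r,\alpha)$ modulo $F$ and are linearly independent modulo $I$. Since $F\subset I$, both assertions of \eqref{eq:goal} follow. This completes the induction and the proof of Theorem~\ref{thm:main}. \qed

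\begin{thebibliography}{AIMP26}

\bibitem[AR08]{AR} E.~S. Allman and J.~A. Rhodes, \emph{Phylogenetic ideals and varieties for the general Markov model}, Adv. in Appl. Math. \textbf{40} (2008), 127--148.

\bibitem[AIMP26]{AIMP} S. Argenti, A. Ioppolo, S. Marchesi and E. Pascucci, \emph{Absolute trace identities and secant varieties}, arXiv:2612.39616.

\bibitem[CP26]{CP} D. Choi and J. Park, \emph{Effective results on projective normality of the first and second secant varieties}, arXiv:2606.30002.

\bibitem[CDS20]{CDS} A. Conca, E. De Negri and \v{Z}. Stojanac, \emph{A characteristic free approach to secant varieties of triple Segre products}, Algebr. Comb. \textbf{3} (2020), 1011--1021.

\bibitem[FH91]{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[GSS05]{GSS} L.~D. Garcia, M. Stillman and B. Sturmfels, \emph{Algebraic geometry of Bayesian networks}, J. Symbolic Comput. \textbf{39} (2005), 331--355.

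\bibitem[GY03]{GY} J.~H. Grace and A. Young, \emph{The Algebra of Invariants}, Cambridge University Press, 1903.

\bibitem[LM04]{LM} J.~M. Landsberg and L. Manivel, \emph{On the ideals of secant varieties of Segre varieties}, Found. Comput. Math. \textbf{4} (2004), 397--422.

\bibitem[LW07]{LW} J.~M. Landsberg and J. Weyman, \emph{On the ideals and singularities of secant varieties of Segre varieties}, Bull. Lond. Math. Soc. \textbf{39} (2007), 685--697.

\bibitem[MOZ15]{MOZ} M. Micha{\l}ek, L. Oeding and P. Zwiernik, \emph{Secant cumulants and toric geometry}, Int. Math. Res. Not. IMRN (2015), 4019--4063.

\bibitem[OR14]{OR} L. Oeding and C. Raicu, \emph{Tangential varieties of Segre--Veronese varieties}, Collect. Math. \textbf{65} (2014), 303--330.

\bibitem[PS04]{PS} L. Pachter and B. Sturmfels, \emph{Tropical geometry of statistical models}, Proc. Natl. Acad. Sci. USA \textbf{101} (2004), 16132--16137.

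\bibitem[Rai12]{Rai} C. Raicu, \emph{Secant varieties of Segre--Veronese varieties}, Algebra Number Theory \textbf{6} (2012), 1817--1868; arXiv:1011.5867.

\end{thebibliography}

\end{document}
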